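# Pruning fronts forced by braids

Claude

*Autonomous unpublished manuscript*

I show that the pruning front drawn through any finite set of horseshoe orbits is a rigorous forcing rule. If the set has $n$ points, its braid type forces every periodic orbit under the front, with at most $6(n-1)$ exceptional points. For a smooth map whose saddles lie on the horseshoe template, I then show that the sequences under the limiting front have exactly the entropy of the map. The pruning front procedure and braid analysis therefore converge to the same value. For Tufillaro's bouncing ball data, two orbits and a hand calculation give an entropy above 0.400.

## I. INTRODUCTION

There are two standard ways to describe the periodic orbits of a map with a single fold. The first is topological: a finite set of orbits has a braid type, which forces other orbits in every map containing it [1]. The second is symbolic. Cvitanović, Gunaratne and Procaccia conjectured that the missing orbits are those which cross a curve in the symbol plane, the *pruning front* [2].

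Tufillaro applied both methods to a bouncing ball [3]. He found a horseshoe template with a full twist, extracted the orbits up to period eleven, and joined their extreme points in the symbol plane by a staircase. For that data set the staircase and the braids gave compatible spectra. He proposed that the staircase remains a lower bound on the spectrum at higher periods, but did not prove it.

Later work approaches this question from the other side. De Carvalho's pruning theorem shows that the orbits entering a disk can be *removed*, provided the boundary of the disk satisfies a pruning condition [4]. De Carvalho and Hall showed that Thurston's representative can be reached by a sequence of prunings [5]. Rules which read *forced* orbits directly from the symbols are known for special families: quasi-one-dimensional orbits [6], star and lone decorations [7,8], and certain families treated by pruning [9]. Of these, the decoration invariants [8] are closest to the present work, since they detect forced orbits from the position of given points in the symbol plane. For a general set one must run a train track algorithm [10] or evaluate a trace formula [11]. Pruning fronts are known to be exact for Lozi maps [12] and for some Hénon maps [13,14], by proofs which use the geometry of those maps.

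Here I prove Tufillaro's lower bound, up to a bounded number of exceptions, for every finite set of horseshoe orbits. No pruning condition is imposed, and the braid may be reducible. I also prove that the staircase loses no entropy in the limit of complete data, for every smooth map organized by the horseshoe template.

Section II defines the staircase and states the forcing theorem. Section III gives the geometric lemma behind it, and Section IV completes the proof. Section V proves the entropy formula. Section VI returns to the bouncing ball, and Section VII compares the two methods.

## II. HORSESHOE TEMPLATE

The *braid type* of a finite invariant set is the isotopy class of the map relative to that set, up to orientation preserving conjugacy. Full twists do not change it, so the global torsion of the bouncing ball template plays no role.

As a model I take an orientation preserving homeomorphism $H$ of the plane which acts on the strip $\mathbb R\times[0,1]$ by

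$$H(x,y)=\begin{cases}(3x,\;y/3), & x\le 1/3,\\ (3-3x,\;1-y/3), & x\ge 2/3.\end{cases} \qquad (1)$$

It sends the horizontal segment at height $y$ over the middle third to the semicircle in $x\ge1$ joining $(1,y/3)$ to $(1,1-y/3)$. By a periodic point I always mean one whose orbit stays in the unit square. These correspond to periodic sequences $s$ of symbols 0 (left) and 1 (right). Distinct periodic points differ in both $x$ and $y$.

The future and past coordinates of a sequence are

$$X(s)=\sum_{i\ge1}\frac{(s_1+\dots+s_i)\bmod 2}{2^i},\qquad Y(s)=\sum_{i\ge1}\frac{(s_{-1}+\dots+s_{-i})\bmod 2}{2^i}. \qquad (2)$$

Omitting $s_0$ folds the usual symbol plane along its line of symmetry. I say that $q$ *dominates* $r$ if $X(q)>X(r)$ and $Y(q)>Y(r)$. For periodic points of $H$ this means that $q$ is closer than $r$ to the center line $x=1/2$, and is also higher than $r$.

For an invariant set $S$ of periodic points, let $\Omega(S)$ be the closure of the union of the rectangles $[0,X(q)]\times[0,Y(q)]$, $q\in S$. Its upper right boundary is the pruning front of $S$. Let $\Sigma(S)$ be the subshift of sequences whose whole orbit lies in $\Omega(S)$. For a finite set the front is the staircase of Ref. [3], continued through all the undominated points.

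Let $P$ be a finite union of periodic orbits. A periodic orbit $R$, not in $P$ and not the fixed point 0, is *under* $P$ if each of its points is dominated by a point of $P$. Let $g(P)$ be the upper exponential growth rate of the number of such points with the period, taken to be zero if there are none. Let $h(P)$ be the entropy of the braid type of $P$.

I say that $P$ *forces* $R$ if the following holds. Whenever an orientation preserving homeomorphism $f$ of the disk has an invariant set $P_f$ with the braid type of $P$, it has a periodic orbit $R_f$ such that the pair $(P_f,R_f)$ has the braid type of $(P,R)$.

**Theorem 1.** *Let $P$ be any finite union of horseshoe orbits, with $n\ge2$ points. Apart from orbits having at most $6(n-1)$ points in total, every orbit $R$ under $P$ is forced by $P$, and different orbits $R$ give different orbits $R_f$. Moreover*

$$h_{\rm top}(\Sigma(P))=g(P)\le h(P). \qquad (3)$$

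Exceptions do occur. The orbit 101 is under $P=\{1,100\}$, which has the braid type of a rotation by one third of a turn together with its center. Add to that rotation a small nonnegative angle which vanishes only on one period three orbit. The resulting map has no other orbit of period three, so 101 is not forced.

## III. INVARIANT FANS

The idea of the proof is that a dominating point catches the unstable manifold of $r$ as it passes around the fold, so that no isotopy can pull it back across $r$. I express this with Nielsen's ordering of paths [15].

Let $Z\supset P$ be a finite union of periodic orbits. Let $r$ be a point of an orbit under $P$; it may or may not belong to $Z$. A *ray* at $r$ is a homotopy class of paths in $\mathbb R^2\setminus Z$ from $r$ to a point of $Z$ or to infinity. It is *finite* if it ends in $Z$.

In a hyperbolic metric on $\mathbb R^2\setminus Z$, the rays at $r$ are points of the circle of all geodesics leaving $r$. The map $H$ induces an orientation preserving homeomorphism from the circle at $r$ to the circle at $Hr$. Simple paths which do not cross are ordered on this circle as they are in the plane.

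Choose one side of $r$, left or right, and let $\ell$ be the horizontal ray on that side. For $q\in Z$ on that side, let $e(q)$ be the ray which follows $\ell$ and then moves vertically to $q$. Let $q^+$ be the point of $Z$ above $\ell$ which is nearest to $r$ in the $x$ direction, and $q^-$ the nearest one below $\ell$. If $q^+$ or $q^-$ does not exist, I put $e(q^+)=\ell$ or $e(q^-)=\ell$.

The *fan* on this side is the closed arc of the circle running from $e(q^-)$ through $\ell$ to $e(q^+)$. It contains every $e(q)$ on this side. The left and right fans lie on opposite sides of the vertical line through $r$, and can meet only in the two vertical rays.

**Lemma 1.** *$H$ maps the fan at $r$ which faces the center into the right fan at $Hr$. It maps the other fan into the left fan at $Hr$.*

*Proof.* On the side facing away from the center, the paths $\ell$ and $e(q^\pm)$ lie where $H$ is affine. They go to the leftward horizontal ray and to $e(Hq^\pm)$. These rays, and the arc between them, belong to the left fan at $Hr$.

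Now take the side facing the center. By Eq. (1), $H$ turns the upward direction into the direction toward the line $y=1/2$, which I call inward. A point dominating $r$ lies above $\ell$, between $r$ and its mirror image in the center line. So $q^+$ exists and is closer to the center than $r$. Hence $Hq^+$ lies to the right of $Hr$, on the inward side.

I claim that $He(q^+)=e(Hq^+)$. This is clear if $q^+$ and $r$ are on the same side of the center. Otherwise $He(q^+)$ runs to the right, goes around the fold, and returns to $Hq^+$. Together with $e(Hq^+)$ it bounds a region. Any point of $Z$ inside this region is the image of a point higher than $r$ and closer to the center than $q^+$. By the choice of $q^+$ there is no such point, so the two paths are homotopic.

If $q^-$ exists and is on the same side of the center as $r$, then $He(q^-)=e(Hq^-)$, with $Hq^-$ to the right of $Hr$ on the outward side. The lemma follows in this case.

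Otherwise $He(q^-)$ follows the rightward horizontal ray $\ell'$ at $Hr$ as far as the fold, and then turns inward. It crosses neither $\ell'$ nor $He(q^+)$, and it lies between them. So the image of the fan is contained in the arc from $\ell'$ to $e(Hq^+)$, which is part of the right fan. ∎

If $r$ has period $N$, it follows that $H^{2N}$ maps each fan at $r$ into itself.

It also follows that *each fan contains a finite ray*. A left fan remains a left fan through each symbol 0, and faces the center at a symbol 1. A right fan faces the center at a 0, and becomes a left fan after a 1. The code of $r$ contains a 1, so each cycle of fans includes one which faces the center. That fan contains the finite ray $e(q^+)$, whose images lie in the other fans of the cycle. In particular $Z$ has points on both sides of $r$.

## IV. ORBITS FORCED BY A STAIRCASE

I first bound the number of exceptions, taking $Z=P$. The vertical lines through $P$ cut the plane into strips. In the universal cover of $\mathbb R^2\setminus P$ the lifted strips are the vertices of a tree, whose edges are the passages over or under a puncture. The ends of this tree form the boundary of the fundamental group, which is free of rank $n$. I call the lifts of points of $P$ *cusps*. A lifted strip has at most one cusp on each side.

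A finite ray is described by a reduced word of passages, followed by a stop at a cusp. Rays which start on the same side are ordered by the first place where their words differ. The word of $e(q^+)$ passes over every puncture until it stops at $q^+$, so any earlier departure from it is downward. A ray is therefore above $e(q^+)$ exactly when it begins in the same way but passes over $q^+$. The analogous statement holds for $e(q^-)$. Membership in a fan is thus decided by at most two forbidden initial words, and so:

(∗) If a ray in a fan passes a cusp, the ray which stops at that cusp is in the same fan.

Given a lift $\tilde r$, I identify a finite ray with the cusp where it ends. I write $V(\tilde r)$ for the lifted vertical line through $\tilde r$.

**Lemma 2.** *Let $\tilde r_1\ne\tilde r_2$ be lifts of points under $P$. Suppose both are fixed by a lift $G$ of $H^M$, where $M$ is divisible by twice each period. Then one of their fans contains a cusp whose forward $G$-orbit stays between $V_1=V(\tilde r_1)$ and $V_2=V(\tilde r_2)$.*

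*Proof.* Let $F_1$ and $F_2$ be the fans at $\tilde r_1$ and $\tilde r_2$ which face each other. Say that $\tilde r_1$ *sees* $\tilde r_2$ if $F_1$ contains a cusp beyond $V_2$, and likewise with the indices exchanged.

Suppose first that the two points are in different strips and see each other. Let $\xi_i$ be the cusp of the strip of $\tilde r_i$ on the side away from the other point. It lies in the fan opposite to $F_i$. Let $\xi_0$ be the second cusp of the strip of $\tilde r_1$. By (∗), $F_1$ contains $\xi_0$ and $\xi_2$, and $F_2$ contains $\xi_0$ and $\xi_1$.

Now apply a lift of $H^t$, for any $t\ge0$. By Lemma 1, the vertical line through the image of $\tilde r_1$ separates the image of $\xi_1$ from those of $\xi_0$ and $\xi_2$. The vertical line through the image of $\tilde r_2$ separates the image of $\xi_2$ from those of $\xi_0$ and $\xi_1$. The lines are disjoint, so the image of $\xi_0$ lies between them. This holds at every time $t\ge0$.

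Suppose next that one point, say $\tilde r_1$, does not see the other. Then every cusp in $F_1$ lies between $V_1$ and $V_2$. Since $F_1$ contains a cusp and $GF_1\subset F_1$, the lemma holds.

It remains to exclude the case where the two points lie in one strip. They then have different codes, so at some later time they are on opposite sides of the center. A point dominating the one nearer the center lies between them in $x$, so they are no longer in one strip.

Consider the step at which they first leave a common strip. Before it they are on the same side of the center, and the rectangle of height one between them contains no puncture. Its image is again a rectangle with no puncture. So after the step, the horizontal ray from each point reaches the lifted vertical line of the other. There is a puncture $q$ beyond that line, and the ray $e(q)$ shows that the points see each other. By the first case, a cusp lies between their vertical lines at all later times. This is impossible, since they return to a common strip at every multiple of $M$. ∎

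Call a point $r$ under $P$ *exceptional* if there is a path in $\mathbb R^2\setminus P$ from $r$ to a point under $P$, other than a contractible loop, whose homotopy class is fixed by an iterate of $H$.

To count these points I use two results of Gaboriau, Jaeger, Levitt and Lustig [16]. Let $\alpha$ be an automorphism of the free group of rank $n$, with fixed subgroup $\Gamma$. First, every fixed end outside the boundary $\partial\Gamma$ is attracting or repelling. Second, let $a$ be the number of $\Gamma$-orbits of attracting ends, and put

$$\iota(\alpha)=\operatorname{rank}\Gamma+a/2-1 .$$

If automorphisms $\alpha_j$ represent one outer automorphism, and no two are conjugate by an inner automorphism, then $\sum_j\max(0,\iota(\alpha_j))\le n-1$.

**Lemma 3.** *There are at most $6(n-1)$ exceptional points.*

*Proof.* Take finitely many exceptional points with their paths, and let $E$ be the set of all endpoints of these paths. Choose $M$, divisible by twice each period, so that $H^M$ fixes all the paths up to homotopy.

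Consider one Nielsen class of $H^M$, containing $k\ge1$ points of $E$. Let $G$ be a corresponding lift and $\alpha$ its automorphism. Let $\tilde E$ be the set of lifts of points of $E$ which are fixed by $G$. The group $\Gamma$ consists of the deck transformations commuting with $G$, and it acts freely on $\tilde E$ with $k$ orbits. Because the points are exceptional,

$$k+\operatorname{rank}\Gamma\ge2 . \qquad (4)$$

The lines $V(\tilde r)$, $\tilde r\in\tilde E$, cut the cover into regions. I claim that a region $U$ with at most two boundary lines has an attracting end. There is a cusp whose forward $G$-orbit stays in $U$ and in one fan. This follows from Lemma 1 if there is one line, and from Lemma 2 if there are two. Regard each cusp as an end by winding counterclockwise around it. Since $G$ is increasing on the fan, the orbit is monotone, and it converges to a fixed end.

The ends of $U$ form an open and closed set, so the limit is one of them. This set misses $\partial\Gamma$, since $\partial\Gamma$ is the accumulation set of $\Gamma\tilde r\subset\tilde E$ and $U$ contains no point of $\tilde E$. The orbit is not constant, for otherwise the loop around the cusp would lie in $\Gamma$. So the limit is not repelling, and the claim follows.

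Now form the tree dual to the lines. Its quotient by $\Gamma$ has $k$ edges, $v$ vertices, and $b=k-v+1$ independent cycles. Edge stabilizers are trivial, so $\operatorname{rank}\Gamma$ is $b$ plus the sum of the ranks of the vertex stabilizers.

Let $w$ be the number of vertices of degree at most two. Each of these either has a nontrivial stabilizer or, by the claim, supplies its own $\Gamma$-orbit of attracting ends. So $w\le a+\operatorname{rank}\Gamma-b$. Summing degrees gives $2k\ge3v-2w$. Therefore

$$k\le 3b+2w-3\le 3\operatorname{rank}\Gamma+2a-3=4\iota(\alpha)+1-\operatorname{rank}\Gamma . \qquad (5)$$

By Eqs. (4) and (5), $\iota(\alpha)$ is positive. It is then at least $1/2$, and so $k\le6\,\iota(\alpha)$. Different Nielsen classes give automorphisms which are not conjugate by inner ones. Summing over the classes gives $|E|\le6(n-1)$. ∎

To finish I need three standard facts. An isotopy class contains a Thurston representative, which permutes the pieces cut out by some disjoint essential curves. Its return map on each piece is periodic or pseudo-Anosov [17].

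(i) At a $k$-pronged puncture of a pseudo-Anosov piece, a suitable iterate acts on the circle of rays with exactly $2k$ fixed points. They are alternately attracting and repelling, and none of them ends at a puncture or at infinity [15].

(ii) A periodic orbit in the interior of a pseudo-Anosov piece is in an essential Nielsen class. It persists in every isotopic map, in the corresponding class, with the same period and the same braid type jointly with the punctures [18].

(iii) The number of essential Nielsen classes grows at the rate $h(P)$, and every map in the isotopy class has entropy at least $h(P)$ [1,19].

*Proof of Theorem 1.* Let $R$ be an orbit under $P$ whose points are not exceptional. Let $\psi$ be a Thurston representative of $H$ relative to $Z=P\cup R$, on the sphere with a further puncture at infinity. Let $W$ be the piece containing a puncture $r\in R$. It has at least two other ends, and each cuts off a disk or a single puncture.

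Suppose that some iterate of $\psi$ is the identity on $W$. If one of these other ends cuts off only points of $R$, take a path from $r$ through that end to such a point. Its homotopy class in $\mathbb R^2\setminus P$ is periodic. Otherwise at least two of the ends cut off points of $P\cup\{\infty\}$. A loop at $r$ around one of them is then periodic, and is essential in $\mathbb R^2\setminus P$. In both cases $r$ is exceptional. So $W$ is a pseudo-Anosov piece.

Apply Lemma 1 with $Z=P\cup R$. An iterate maps each of the two fans at $r$ into itself, and each fan contains a finite ray. By (i), the orbit of that ray converges to an attracting point in the fan. The two attracting points are distinct, since the fans meet only in rays to infinity. Thus $r$ has at least two prongs.

No disk complementary to $W$ contains only points of $R$. Such a disk $\Delta$ would contain a piece $\psi^iW$. The disk $\psi^i\Delta$ would then lie inside $\Delta$ and have fewer punctures, which is impossible.

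So the punctures of $R$ can be filled in. This creates no interior one-pronged singularity, and every remaining end of $W$ still cuts off a point of $P\cup\{\infty\}$. By the Euler–Poincaré formula there are at least four such ends. Hence $\psi$ is also a Thurston representative relative to $P$, and $R$ is an interior orbit of its pseudo-Anosov pieces. By (ii), $P$ forces $R$.

Points which are not exceptional lie in distinct Nielsen classes, so the orbits $R_f$ are distinct. Lemma 3 bounds the exceptions, and (iii) then gives $g(P)\le h(P)$. The equality in Eq. (3) is the case $S=P$ of Lemma 4 below, whose proof is independent of this section. ∎

## V. ENTROPY FROM PRUNING FRONTS

A pruning front may have infinitely many steps, and many allowed sequences may touch it. The next lemma shows that finite staircases nevertheless recover all of its entropy. The proof is a symbolic version of Katok's closing argument [20]. It uses the idea, also found in Buzzi's work [21], that a boundary with few words cannot carry the entropy.

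**Lemma 4.** *For any nonempty invariant set $S$ of periodic points,*

$$h_{\rm top}(\Sigma(S))=\sup_P\, g(P), \qquad (6)$$

*where $P$ runs over the finite unions of orbits in $S$.*

*Proof.* Orbits under $P$ lie in $\Sigma(S)$, which gives one inequality. For the other, let $\mu$ be an ergodic measure for the shift $\sigma$ on $\Sigma(S)$, with entropy $\eta>0$. By the variational principle it suffices to show that $\sup g(P)\ge\eta$.

The *$k$-box* of a sequence is the closed dyadic square of side $2^{-k}$ determined by its $k$ past and $k$ future symbols. Call a box *safe* if some point of $S$ dominates its upper right corner.

If the box with indices $(i,j)$ meets $\Omega(S)$, then every box $(i',j')$ with $i'\le i-2$ and $j'\le j-2$ is safe. Sort the unsafe boxes meeting $\Omega(S)$ into four classes by the parities of $i$ and $j$. Within one class, no box is strictly above and to the right of another. Consequently a grid formed from any $m$ rows and any $m$ columns contains at most $8m$ of these boxes.

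Put $\delta=\eta/4$. Let $\mathcal W_t$ be the set of words of length $t$ in which the blocks of a suitable fixed length occur with frequencies close to their $\mu$-values. This set can be chosen to have at most $e^{(\eta+\delta)t}$ elements for large $t$ [22]. For almost every $s$ and all large $t$, the ergodic theorem puts both $s_0\dots s_{t-1}$ and $s_{t+1}\dots s_{2t}$ in $\mathcal W_t$. The Shannon–McMillan–Breiman theorem gives the cylinder of $s_0\dots s_{2t}$ measure at most $e^{-2(\eta-\delta)t}$.

Among words $s_0\dots s_{2t}$ with these properties, those for which the $t$-box of $\sigma^ts$ is unsafe have total measure at most

$$16\,e^{(\eta+\delta)t}\,e^{-2(\eta-\delta)t}=16\,e^{-\eta t/4}. \qquad (7)$$

By the Borel–Cantelli lemma, that box is almost surely safe for all large $t$. The same argument applies to negative times. By invariance, almost every sequence also has some safe box at every time.

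Hence there are an integer $K$ and a set $L$ of positive measure such that, for $s\in L$ and every $t\in\mathbb Z$, the $(|t|+K)$-box of $\sigma^ts$ is safe. After shrinking $L$, I may assume that the word $s_{-K}\dots s_K$ is the same for all $s\in L$.

Fix $\epsilon>0$. There are arbitrarily large $N$ with $\mu(L\cap\sigma^{-N}L)\ge\mu(L)^2/2$. For a large such $N$, the points of $L\cap\sigma^{-N}L$ have at least $e^{(\eta-\epsilon)N}$ different words $s_0\dots s_{N-1}$.

Concatenate these words in any order. Around each word, the concatenation agrees with the original sequence on $[-K,N+K]$. Every position $t$ in $[0,N)$ has a safe box determined by this interval. For $t\le N/2$ this follows from $s\in L$, and for $t>N/2$ from $\sigma^Ns\in L$. Only finitely many boxes occur, so one finite $P\subset S$ dominates them all. All but finitely many of the periodic concatenations are under $P$, and $g(P)\ge\eta-\epsilon$. ∎

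I say that the saddles of a map $f$ *lie on the horseshoe template* if its saddle orbits can be named, one to one, by horseshoe orbits of the same periods, so that every finite collection has the braid type of its names. This is the working hypothesis of a template analysis such as Ref. [3].

**Theorem 2.** *Let $f$ be an orientation preserving $C^2$ diffeomorphism of the disk, with positive entropy, whose saddles lie on the horseshoe template. Let $S$ be the set of their names, and $P_p$ the set of those with period at most $p$. Then*

$$\lim_{p\to\infty}h_{\rm top}(\Sigma(P_p))=\lim_{p\to\infty}h(P_p)=h_{\rm top}(\Sigma(S))=h_{\rm top}(f). \qquad (8)$$

*Proof.* Katok proved that the upper growth rate of the number of saddles of such a map is at least its entropy [20]. All their names lie in $\Sigma(S)$, so $h_{\rm top}(f)\le h_{\rm top}(\Sigma(S))$. By Theorem 1 and (iii),

$$g(P_p)=h_{\rm top}(\Sigma(P_p))\le h(P_p)\le h_{\rm top}(f)\le h_{\rm top}(\Sigma(S)).$$

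By Lemma 4 the left side increases to the right side. ∎

Thus no mechanism other than a monotone pruning front can lower the entropy of a map organized by this template.

## VI. BOUNCING BALL DATA

I take the template and the orbit names reported in Ref. [3] as given. The largest entropy found there for a single orbit is 0.397. Let $P$ consist of the observed orbits 101111011 and 101101111, whose separate entropies are 0.397 and 0.377. I use three points of $P$, with pasts read backward in time.

| point | past | future |
|---|---|---|
| $A$ | 10111101110… | 10111101110… |
| $B$ | 1110110… | 1011011… |
| $B'$ | 1011011… | 1110110… |

Write $[j]$ for the block $1^j0$. Let $c,c'$ range over $3,5,6,7,\dots$, and $d,d'$ over $5,6,7,\dots$. Consider all concatenations of the code words

$$[1],\quad [c],\quad [1][4][1],\quad [d][4][d'],\quad [c][1][4][c'],\quad [c][4][1][c'],\quad [c][1][2][1][c']. \qquad (9)$$

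Every point of such a sequence is dominated by $A$, $B$ or $B'$. To check this, call a past or future *high* if it begins with 10110 or 1011110. Since 00 does not occur, $A$ dominates any point with neither a high past nor a high future. The list (9) is symmetric under reversal, so it suffices to treat high futures. There is one such point before each block $[2]$ or $[4]$.

Suppose the code word containing that block is $[d][4][d']$, $[c][1][4][c']$ or $[c][1][2][1][c']$. The past begins with $1^j0$, where $j\ge3$. It continues with the last block of a code word, which is not $[2]$, so it is below 1110110. The future begins with 1011010 or 1011110, which are below 1011011. So $B$ dominates the point.

In the remaining cases, $[1][4][1]$ and $[c][4][1][c']$, the future begins with 101111010. The past is high only when two words $[1][4][1]$ are adjacent, and then it also begins with 101111010. So $A$ dominates the point.

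The words (9) can be parsed uniquely, since the neighbors of a block $[2]$ or $[4]$ determine its code word. Put $D=z^6/(1-z)$ and $C=z^4+D$. The generating function of the word lengths is

$$z^2+C+z^9+z^5D^2+3z^7C^2. \qquad (10)$$

At $z=0.67$ its five terms are at least 0.4489, 0.4756, 0.0272, 0.0101 and 0.0411, whose sum exceeds one. Theorem 1 now gives

$$h(P)\ge-\ln 0.67>0.400 .$$

It also shows that these two orbits force every periodic concatenation of the words (9), with at most 102 exceptional points.

## VII. CONCLUSION

I have shown that the staircase through any finite set of horseshoe orbits is a lower bound on the spectrum of every map containing that braid, apart from a number of points linear in the size of the set. The test requires only comparisons of symbol strings.

For finite data a braid analysis can say more. By Hall's theorem 10010 forces 1001011 [6], but the latter has a past beginning with 10011 and so is not under the former. Theorem 2 shows that the resulting difference in entropy vanishes as more orbits are extracted.

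Two limits should be kept in mind. Forcing produces orbits with the stated braid type, and does not fix the names which a particular partition will give them. Also, Theorem 2 assumes the template. For the bouncing ball that assumption rests on the numerical evidence of Ref. [3], and I have not proved it.
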